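# Which feedback networks are generically structurally stable?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng and Zhou proved that Morse–Smale dynamics is $C^1$-generic for bidirectional cyclic negative feedback systems. We prove a converse over all strongly connected network architectures. Among those with at least three nodes and a negative feedback loop, these rings are the only ones for which structural stability is dense. Every other one carries an open set of chaotic, structurally unstable systems. The same dichotomy holds for networks with a loop of length at least three, and it holds in every $C^r$ topology. We also find a new generically Morse–Smale class, the cooperative trees with one branch node, and prove the Kupka–Smale theorem for arbitrary networks.

## 1. Results

### Setting

A *network* is a directed graph $G$ on $\{1,\dots,n\}$ without self-arrows. Put $I(i)=\{i\}\cup\{j:j\to i\}$. A vector field on $\mathbb R^n$ is *admissible* if it has the form
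$$\dot x_i=f_i(x_{I(i)}).$$
For $1\le r\le\infty$, let $\mathcal X^r(G)$ be the space of admissible $C^r$ fields, with the compact-open $C^r$ topology.

A *signed network* $\Gamma$ also has a sign $\varepsilon_{ij}$ on each arrow $j\to i$. Let $\mathcal D^r(\Gamma)$ be the open set of admissible $C^r$ fields such that
$$\varepsilon_{ij}\,\partial_jf_i>0\ \text{ on }[-1,1]^n\ \text{ for each arrow},\qquad \langle f(x),x\rangle<0\ \text{ for }|x|=1 .$$
As in Cheng–Zhou, no sign is imposed on $\partial_if_i$. For these fields, dynamical notions refer to the closed unit ball $\mathbb B$.

A *critical element* is an equilibrium or a periodic orbit. A field is *Kupka–Smale* if its critical elements are hyperbolic and their stable and unstable manifolds are transverse. It is *Morse–Smale* if, in addition, its nonwandering set consists of finitely many critical elements. A field in $\mathcal D^r(\Gamma)$ is *structurally stable* if all nearby fields in $\mathcal D^r(\Gamma)$ are orbit equivalent to it on $\mathbb B$, preserving the direction of time.

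A *loop* is a simple directed cycle, and its sign is the product of the signs of its arrows. We need three special classes.

* A **monotone ring** has $n\ge3$ nodes, numbered cyclically, and contains all arrows $i-1\to i$. Any other arrow is the reversal of one of these and has the same sign.
* A **cooperative tree** is a tree in which every edge carries two opposite arrows of equal sign. Equivalently, it is a strongly connected signed network whose loops are all positive and of length two.
* A **cooperative spider** is a cooperative tree with at most one *branch node*, meaning a node of degree at least three.

### Statements

**Theorem A.** *Let $\Gamma$ be a strongly connected signed network and let $1\le r\le\infty$.*

**(a)** *If $n\le2$, or $\Gamma$ is a monotone ring or a cooperative spider, then the Morse–Smale fields are open and dense in $\mathcal D^r(\Gamma)$ and are structurally stable. For rings, every field has zero topological entropy. For spiders, every orbit of a Morse–Smale field converges to an equilibrium.*

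**(b)** *If $n\ge3$ and $\Gamma$ is neither a monotone ring nor a cooperative tree, then $\mathcal D^r(\Gamma)$ has a nonempty $C^1$-open subset in which every field has positive topological entropy and no field is structurally stable.*

**Corollary.** *Let $\Gamma$ be strongly connected, with $n\ge3$, and suppose it has a negative loop or a loop of length at least three. The following are equivalent:*

1. *Structurally stable fields are dense in $\mathcal D^r(\Gamma)$.*
2. *Morse–Smale fields are open and dense in $\mathcal D^r(\Gamma)$.*
3. *Every field in $\mathcal D^r(\Gamma)$ has zero entropy.*
4. *$\Gamma$ is a monotone ring.*

**Theorem B.** *For every network $G$ and every $1\le r\le\infty$, the Kupka–Smale fields are residual in $\mathcal X^r(G)$.*

Theorem A leaves one family of strongly connected networks undecided: cooperative trees with at least two branch nodes. These have at least six nodes and no negative loop. The chaotic sets in (b) need not be attractors.

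### Previous results and what is new

Apart from the source paper, the literature is cited from memory.

* The planar case is due to Andronov–Pontryagin and Peixoto.
* Cooperative paths were treated by Smillie (1984) and Fusco–Oliva (1988). Fiedler–Gedeon (1998) proved convergence on trees for couplings of a special form.
* Mallet-Paret–Smith (1990) proved a Poincaré–Bendixson theorem for unidirectional rings. The $C^1$-generic Morse–Smale property is due to Fusco–Oliva (1990) and Percie du Sert (thesis, 2014) for positive rings. For negative rings it is due to Cheng–Zhou (2025, the source paper), who work on open convex domains.
* Joly (2012) proved generic observability for networks. Percie du Sert's thesis proves the $C^1$ Kupka–Smale theorem for strongly connected networks.

Many individual chaotic networks are known, but I know of no general converse to these positive results. The main new result is Theorem A(b) and the classification it gives. The spider theorem is also new to my knowledge, as is Theorem B for arbitrary graphs and all $r$. The proof for rings in all $C^r$ topologies is included to complete the classification.

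We use standard hyperbolic theory freely: invariant manifolds and their dependence on parameters, the $\lambda$-lemma, the Birkhoff–Smale theorem, and persistence of hyperbolic attractors.

## 2. Proof of Theorem B

Until §2.5 we work in $\mathcal X=\mathcal X^\infty(G)$.

Let $U(i)$ be the set of nodes having a directed path to $i$, including $i$. A set $U$ of nodes is *closed* if $U(i)\subset U$ for every $i\in U$. In that case $x_U$ obeys an autonomous *subsystem*. Since $\mathcal X$ is a product over the nodes, a generic property of a subsystem is a generic property of $f$.

### 2.1 Two tools

**Lemma 1.** *Let $Z$ be a finite-dimensional manifold and let $\mathcal F$ be a smooth map from an open subset of $Z\times\mathcal X$ to $\mathbb R^q$. Call a zero $(z,f)$ regular if the derivative in both variables is onto. For generic $f$, the partial derivative $D_z\mathcal F$ is onto at every regular zero $(z,f)$. In particular, there are no such zeros if $q>\dim Z$.*

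Here smooth means that all iterated directional derivatives exist and are continuous.

*Proof.* Near a regular zero, choose a compact neighbourhood $K$ of $z$, an open neighbourhood $\mathcal U$ of $f$, and a finite-dimensional $E\subset\mathcal X$ such that $D\mathcal F|_{TZ\times E}$ is onto near $K\times\mathcal U$.

Consider the $g\in\mathcal U$ for which $\mathcal F(\cdot,g)$ has a zero in $K$ with nonsurjective derivative. This set is closed in $\mathcal U$. It has empty interior, by finite-dimensional parametric transversality applied to $(z,h)\mapsto\mathcal F(z,g+h)$ with $h\in E$. Countably many sets $\operatorname{int}K\times\mathcal U$ cover the regular zeros. ∎

An equilibrium is *nondegenerate* if its Jacobian is invertible. A periodic orbit is nondegenerate if $1$ is a simple multiplier for its minimal period. Such an element continues to a *branch* $\sigma_f$ over an open set of fields.

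Apply the Lindelöf property to pairs (field, equilibrium) and to triples (field, periodic point, minimal period). It shows that countably many branches contain all nondegenerate critical elements of all fields. Hyperbolicity is open along a branch, so we obtain:

> **Branch principle.** If hyperbolicity is dense along every branch, then generically all nondegenerate critical elements are hyperbolic.

For equilibria, Lemma 1 with $\mathcal F=f(x)$ gives generic nondegeneracy. The perturbation $f+s(x-e)$ makes an equilibrium $e$ hyperbolic for small $s\ne0$. Thus, generically, all equilibria of all subsystems are hyperbolic.

### 2.2 Observability

The next lemma is essentially Joly's. We include a proof.

**Lemma 2.** *A generic $f$ is **observable**: if two solutions satisfy $x_i=y_i$ on an open interval, then $x_{U(i)}=y_{U(i)}$ there.*

*Proof.* Let $x(0)=p$ and $k\ge2$. The derivative $x^{(k)}(0)$ equals $D^{k-1}f(p)[f(p),\dots,f(p)]$ plus terms involving lower derivatives of $f$.

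For $j\in I(i)$, add $s(x_j-p_j)^{k-1}$ to $f_i$ near $p_{I(i)}$. This changes $x_i^{(k)}(0)$ by $s(k-1)!f_j(p)^{k-1}$ and leaves lower derivatives unchanged. So if $f_j(p)\neq0$, any finitely many of these derivatives can be varied independently, by perturbing $f_i$ arbitrarily near $p_{I(i)}$.

Apply Lemma 1 to $2n+1$ such derivatives of $x_i$, on the set where $f_j(p)\ne0$. Apply it also to those of $x_i-y_i$, on the set where $f_i(p)\neq0$ and $p_{I(i)}\ne y_{I(i)}(0)$. We obtain, generically:

(i) If $j\to i$ and $x_i$ is constant on an interval, then so is $x_j$.

(ii) If $x_i=y_i$ near $t$ and $\dot x_i(t)\ne0$, then $x_{I(i)}(t)=y_{I(i)}(t)$.

Next let $U$ be closed and let $Y\subset U$ be nonclosed. Then $Y'=\{k:I(k)\subset Y\}$ is a proper subset of $Y$. Pairs $p,q\in\mathbb R^U$ agreeing exactly on $Y$ form a manifold of dimension $2|U|-|Y|$. The $2|U|-|Y'|$ numbers $f_k(p)$, $k\in U$, and $f_k(q)$, $k\in U\setminus Y'$, can be varied independently. Hence, generically:

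(iii) The set of nodes at which two equilibria of a subsystem agree is closed.

Now suppose that $j\to i$, and that $x_i=y_i$ and $x_j\ne y_j$ throughout an interval. By (ii), $x_i=y_i$ is constant there. By (i), $x_{U(i)}$ and $y_{U(i)}$ are equilibria. This contradicts (iii). Iterating along arrows proves the lemma. ∎

Let $f$ be observable. Comparing a solution with its small time shifts shows that, unless $x_{U(i)}$ is constant, $\dot x_i\ne0$ on an open dense set of times.

**Lemma 3.** *Let $f$ be observable, and let $x,y$ be solutions on $\mathbb R$ with $x_{U(i)}$ nonconstant. For a residual set of times $t$, we have $\dot x_i(t)\neq0$ and, for all $s$,*
$$x_{I(i)}(t)=y_{I(i)}(s)\ \Longrightarrow\ x_{U(i)}(t)=y_{U(i)}(s).$$

*Proof.* The equality on the left implies $\dot x_i(t)=\dot y_i(s)$. Cover $\{\dot y_i\ne0\}$ by countably many compact intervals $J$ contained in it. For each $J$ and $m\geq1$, the set
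$$\{t:\ \exists s\in J,\ \ x_{I(i)}(t)=y_{I(i)}(s),\ \ |x_{U(i)}(t)-y_{U(i)}(s)|\ge1/m\}$$
is closed. If it contained an interval, then $s(t)=(y_i|_J)^{-1}(x_i(t))$ would satisfy $s'=1$ there. Thus $x_i(t)=y_i(t+c)$ on an interval, contradicting observability. So these countably many sets are nowhere dense. ∎

### 2.3 Periodic orbits

We prove by induction on $n$ that generically all periodic orbits are hyperbolic. Call $f$ *good* if it is observable, all equilibria of its subsystems are hyperbolic, and all periodic orbits of its proper subsystems are hyperbolic. By induction, good fields are generic.

Let $\gamma$ be a periodic solution of a good field, with minimal period $T$. The matrix $A(t)=Df(\gamma(t))$ is block triangular. It has one diagonal block $A_C(t)$ for each strongly connected component $C$. Write $U(C)=U(i)$ for $i\in C$.

If $\gamma_{U(C)}$ is constant, then $A_C$ is a constant hyperbolic matrix. Otherwise call $C$ *active*. Let $T_C$ be the minimal period of $\gamma_{U(C)}$, which divides $T$, and let $M_C$ be the monodromy of $A_C$ over $T_C$. By Lemma 3, a residual set of times $t_0$ satisfies, for all $i\in C$,
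$$\dot\gamma_i(t_0)\ne0,\qquad \gamma_{I(i)}(s)=\gamma_{I(i)}(t_0)\ \Longrightarrow\ s\in t_0+T_C\mathbb Z. \tag{1}$$

**Step 1: nondegeneracy.** We show that $(\gamma(0),T,f)$ is a regular zero of $\mathcal F(p,T,f)=\phi_f^T(p)-p$. Otherwise there is a nonzero $T$-periodic solution of $\dot\psi=-A^\top\psi$ with
$$\int_0^T\langle\psi,h(\gamma)\rangle\,dt=0\qquad\text{for all }h\in\mathcal X. \tag{2}$$

Choose a component $C$ with $\psi_C\not\equiv0$ such that $\psi$ vanishes on all components strictly downstream of $C$. Then $\dot\psi_C=-A_C^\top\psi_C$, so $C$ is active.

Moreover, $\psi_C$ is $T_C$-periodic. This is clear if $U(C)$ contains every node. Otherwise $\gamma_{U(C)}$ is hyperbolic, so $M_C$ has no root of unity other than $1$ as an eigenvalue, and the assertion follows.

Choose $i\in C$ and $t_0$ as in (1) with $\psi_i(t_0)\ne0$. Take $h=\chi(x_{I(i)})e_i$, where $\chi\ge0$ is a sufficiently narrow bump at $\gamma_{I(i)}(t_0)$. This contradicts (2).

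By Lemma 1, generically the map $(v,\tau)\mapsto(M-I)v+\tau\dot\gamma(0)$ is onto for every periodic orbit, where $M$ is its monodromy. Hence $M-I$ is invertible on $\mathbb R^n/\mathbb R\dot\gamma(0)$. This is nondegeneracy.

**Step 2: hyperbolicity.** Let $f$ be good and $\gamma$ nondegenerate. We first construct a large admissible perturbation that makes the nontrivial multipliers of an active block small. Analyticity then supplies a small perturbation.

Call an active component a *pacemaker* if no other active component lies upstream of it. For a pacemaker, $\dot\gamma_C$ is a periodic solution of $\dot v=A_Cv$. By nondegeneracy there is exactly one pacemaker.

Fix an active $C$. If it is the pacemaker, choose any $\rho\in C$. Otherwise choose $\rho\notin C$ in an active component, with an arrow from $\rho$ into $C$. Enumerate $C\setminus\{\rho\}$ as $i_1,\dots,i_m$ so that there are arrows
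$$j_l\to i_l,\qquad j_l\in\{\rho,i_1,\dots,i_{l-1}\}.$$

Choose $t_0$ satisfying (1) and $\dot\gamma_\rho(t_0)\neq0$. On a short interval $J\ni t_0$, each $\gamma_k$ with $k\in C\cup\{\rho\}$ has a smooth inverse $\tau_k$. For $(i,j)=(i_l,j_l)$ put
$$h_i(x)=\chi_i(x_{I(i)})\;(b_l\dot\gamma_i)(\tau_i(x_i))\;\bigl(\tau_j(x_j)-\tau_i(x_i)\bigr),$$
and let the other components of $h$ vanish. The ingredients are as follows.

* The cutoff $\chi_i$ equals $1$ near $\gamma_{I(i)}(t_0)$. Its support is so small that the formula is defined there and, by (1), the orbit meets it only at times in $J+T_C\mathbb Z$.
* The smooth functions $b_l\ge0$ have integral $c$ and successive disjoint supports in $(t_0,t_0+\delta)$.

The field $h$ is admissible and vanishes on $\gamma$. For small $\delta$ and $t\in J$,
$$Dh_i(\gamma(t))v=b_l(t)\Bigl(\frac{\dot\gamma_i(t)}{\dot\gamma_j(t)}v_j-v_i\Bigr).$$
As $\delta\to0$, the monodromy of the $C$-block of $f+h$, based at $t_0$, therefore tends to $M_Ce^{cB_m}\cdots e^{cB_1}$. Here
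$$B_lv=\Bigl(\frac{\dot\gamma_{i_l}(t_0)}{\dot\gamma_{j_l}(t_0)}v_{j_l}-v_{i_l}\Bigr)e_{i_l}\qquad(v\in\mathbb R^C),$$
with $v_\rho=0$ if $\rho\notin C$.

Since $B_l^2=-B_l$, we have $e^{cB_l}\to I+B_l$ as $c\to\infty$. The map $I+B_l$ replaces $v_{i_l}/\dot\gamma_{i_l}$ by $v_{j_l}/\dot\gamma_{j_l}$. Consequently
$$(I+B_m)\cdots(I+B_1)v=\frac{v_\rho}{\dot\gamma_\rho(t_0)}\,\dot\gamma_C(t_0). \tag{3}$$

Let $E=\mathbb R^C/\mathbb R\dot\gamma_C(t_0)$ for the pacemaker, and $E=\mathbb R^C$ otherwise. In both cases (3) induces zero on $E$. Let $L(s)$ be the map induced on $E$ by the block monodromy of $f+sh$. Taking $c$ large and then $\delta$ small gives $\|L(1)\|<1$.

The function
$$s\longmapsto\det\bigl(I-L(s)\otimes L(s)\bigr)$$
is real analytic on $\mathbb R$ and nonzero at $s=1$. Hence it is nonzero for all small $s\ne0$. For those $s$, the real map $L(s)$ has no eigenvalue $\nu$ with $\nu\bar\nu=1$.

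The perturbation for $C$ changes no other diagonal block. Summing over the active components, we make $\gamma$ hyperbolic by an arbitrarily small admissible perturbation. Since good fields are dense, the branch principle completes the induction.

### 2.4 Transversality

Cover the hyperbolic critical elements by countably many branches over which the local invariant manifolds have smooth parametrizations. For two branches $\sigma^\pm_f$, let $u_f$ parametrize $W^u_{\rm loc}(\sigma_f^-)$ and let $s_f$ parametrize $W^s_{\rm loc}(\sigma_f^+)$. For an integer $m\ge1$ put
$$\mathcal F(\xi,\eta,f)=\phi_f^m(u_f(\xi))-s_f(\eta).$$
By Lemma 1, it suffices to show that every zero with $f$ observable is regular.

Let $x(t)$ be the corresponding orbit. A nonzero covector annihilating the range of $D\mathcal F$ gives a nonzero adjoint solution $\psi$ along $x$. It annihilates the tangent spaces of $W^u(\sigma^-)$ and $W^s(\sigma^+)$. By hyperbolicity, $\psi(t)\to0$ as $t\to\pm\infty$.

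Let $U$ be the closed set of nodes $i$ for which $x_{U(i)}$ is constant or periodic. Let $T>0$ be a period of $\sigma^+$, arbitrary if it is an equilibrium. For $i\in U$, the function $x_i(t+T)-x_i(t)$ is periodic and tends to zero. So $x_U$ is $T$-periodic.

If $\psi$ vanished outside $U$, then $\psi_U$ would solve a periodic linear equation and decay in both time directions. Floquet theory excludes this. Hence $\psi_i\not\equiv0$ for some $i\notin U$.

The curve $x_{U(i)}$ is injective and misses the projections of $\sigma^\pm$. Apply Lemma 3 with $y=x$, and with $y$ running along $\sigma^\pm$. It gives a time $t_0$ with $\psi_i(t_0)\ne0$ such that the value $x_{I(i)}(t_0)$ occurs at no other time and nowhere on $\sigma^\pm$. A narrow bump $h=\chi(x_{I(i)})e_i$ then vanishes near $\sigma^\pm$ and satisfies
$$\int_{\mathbb R}\langle\psi,h(x)\rangle\,dt\ne0.$$

On the other hand, perturb $f$ in the direction $h$. The variations $v^\pm$ of the two half-orbits satisfy $\frac d{dt}\langle\psi,v^\pm\rangle=\langle\psi,h(x)\rangle$. For large $|t|$ they are tangent to the unchanged local invariant manifolds. Thus the integral equals
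$$\langle\psi(m),v^-(m)-v^+(m)\rangle=\langle\psi(m),D_f\mathcal F\,h\rangle=0.$$
This contradiction proves Theorem B for $r=\infty$.

### 2.5 Finite regularity

Smooth admissible fields are dense in $\mathcal X^r(G)$. It remains to recall that the Kupka–Smale fields form a $G_\delta$ set. Their complement is the union of the following countably many sets, indexed by $m\geq1$ and by pairs of branches:

* fields with a nonhyperbolic equilibrium in $\{|x|\le m\}$;
* fields with a nonhyperbolic periodic orbit in that ball, having a period in $[1/m,m]$ and speed at least $1/m$;
* fields for which an orbit segment of duration $m$ in that ball joins compact local invariant manifolds of two given hyperbolic branches nontransversally.

The first two are closed. The third is closed in the common domain of the branches. So the union is an $F_\sigma$. ∎

## 3. Proof of Theorem A(a)

A point $p$ is *recurrent* if $p\in\omega(p)$.

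**Lemma 4.** *Let $f$ be a Kupka–Smale field on $\mathbb B$ pointing inward on the boundary. If every recurrent point lies on a critical element, then $f$ is Morse–Smale.*

*Proof.* Extend $f$ to the sphere $S^n$ by adding one source. We use these standard facts about compact internally chain transitive (ICT) sets (Conley 1978; Hirsch–Smith–Zhao 2001):

* Limit sets are ICT, and so are Hausdorff limits of ICT sets.
* Every nonwandering point lies in an ICT set.
* An ICT set properly containing a hyperbolic critical element $\sigma$ meets $W^u(\sigma)\setminus\sigma$.

Call an ICT set *exotic* if it is not a single critical element. Hyperbolic critical elements are isolated invariant sets. Therefore a Hausdorff limit of exotic sets, or of pairwise distinct critical elements, is exotic. It thus suffices to exclude exotic sets.

If one exists, Zorn's lemma gives an exotic set $K$ that is minimal under inclusion. No $p\in K$ has $\omega(p)=K$, since $p$ would be recurrent. So $\omega(p)$ is a critical element for every $p\in K$.

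Suppose $K$ contains infinitely many critical elements. By minimality, a sequence of them converges to $K$. Any two nonempty relatively open subsets of $K$ are then met by a common critical element. Baire's theorem gives $p\in K$ with $\omega(p)=K$, a contradiction.

So $K$ contains finitely many critical elements. From each, a connecting orbit in $K$ leads to one of them, and hence there is a cycle of connections. By transversality, the Morse index does not increase along a connection, and it strictly decreases on leaving an equilibrium. The cycle therefore consists of periodic orbits. The $\lambda$-lemma and the Birkhoff–Smale theorem give a horseshoe, which contains nonperiodic recurrent points. This is a contradiction. ∎

By the Palis–Smale theorem, in Robinson's versions for $C^1$ fields and for manifolds with boundary, inward-pointing Morse–Smale fields on $\mathbb B$ form a $C^1$-open set and are structurally stable. By Theorem B and Lemmas 2 and 4, it remains to determine the recurrent points of smooth observable fields. For $n\le2$, the classical Poincaré–Bendixson theory does this.

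### 3.1 Rings

We use the projection method of Mallet-Paret and Smith. Let $\varepsilon_i$ be the sign of $i-1\to i$. Velocities and differences of solutions in $\mathbb B$ satisfy equations
$$\dot z_i=a_i(t)z_i+b_i(t)z_{i-1}+c_i(t)z_{i+1},\qquad \varepsilon_ib_i>0,\quad\varepsilon_{i+1}c_i\ge0.$$
For these, the following is known (Fusco–Oliva 1990 for positive rings; Gao–Zhou, recalled in Section 2 of the source, for negative rings).

> The function $N(z)=\#\{i:\varepsilon_iz_{i-1}z_i<0\}$ extends from vectors without zero coordinates to a locally constant function on an open set $\mathcal N$. This set contains no vector with $z_1=z_2=0$. A nonzero solution lies in $\mathcal N$ except at isolated times, and at each such time $N$ strictly decreases.

**Lemma 5.** *For a monotone ring and any $f\in\mathcal D^1(\Gamma)$, every recurrent point lies on a critical element.*

*Proof.* Suppose $x(t_k)\to x(0)$ with $t_k\to\infty$, where $x$ is neither constant nor periodic. The whole orbit lies in $\mathbb B$. Put $c=(x_1,x_2)$, and shift time so that $\dot c(0)\neq0$.

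For $s\ne0$, the nonzero solution $z_s(t)=x(t+s)-x(t)$ satisfies $z_s(t+t_k)\to z_s(t)$. So $N(z_s)$ never drops. In particular, $c$ is injective.

We claim that $c(s_k)\to c(0)$ implies $x(s_k)\to x(0)$. Otherwise a subsequence of $x(s_k+\cdot)$ converges to a solution $y\neq x$ with $(y_1,y_2)(0)=c(0)$. Then $N(y-x)$ drops at time $0$. This forces a drop of $N(z_{s_k})$ for large $k$, which is impossible.

Hence a sufficiently short segment $\Sigma$ transverse to $c$ at $c(0)$ is always crossed transversally and in the same direction. Let $t_*>0$ be the first return to $\Sigma$. The arc $c[0,t_*]$ and the subsegment joining its ends form a Jordan curve. For small $\delta>0$, this curve separates $c(-\delta)$ from $c(t_*+\delta)$.

By injectivity and the direction of crossing, $c(t)$ remains on the latter side for $t>t_*$. This contradicts $c(t_k-\delta)\to c(-\delta)$. ∎

By Poincaré recurrence, every ergodic invariant measure is carried by a critical element. The variational principle then gives zero entropy.

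### 3.2 Spiders

Here we use integral inequalities along the arms, adapting the Lyapunov construction of Fiedler–Gedeon (1999) for paths, together with a maximum principle at the hub.

**Lemma 6.** *For a cooperative spider and an observable $f\in\mathcal D^\infty(\Gamma)$, every recurrent point is an equilibrium.*

*Proof.* Change the signs of coordinates so that all arrows are positive. Take the branch node as the hub, or any node if there is none. Denote its coordinate by $u$.

Let $x(t)$ be nonconstant and recurrent. By observability, we may assume that all coordinates of $\dot x(0)$ are nonzero. Choose $\delta>0$ so that they stay nonzero on $[0,\delta]$. Choose a smooth $\chi$ on $[0,\infty)$ that equals $1$ near $0$ and vanishes for $t\ge\delta$.

For large $T$ with $x(T)$ sufficiently close to $x(0)$, the curve
$$\tilde x(t)=x(t)+\chi(t)\bigl(x(T)-x(0)\bigr),\qquad 0\le t\le T,$$
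is closed, lies in the open unit ball, and satisfies
$$\operatorname{sign}\dot{\tilde x}_i=\operatorname{sign}f_i(\tilde x)\qquad\text{for all }i. \tag{4}$$
The hub coordinate is strictly monotone through the modified part. So its maximum $u^*<1$ is attained at a time $t^*\in(\delta,T)$, near which $\tilde x=x$.

Fix an arm, with coordinates $x_0=u,x_1,\dots,x_m$. All integrals below are along $\tilde x$.

For $1\le k\le m$, let $\theta_k(x_k,x_{k+1})$ be the zero in $[-1,1]$ of the increasing function $f_k(\cdot,x_k,x_{k+1})$. Put $\theta_k=-1$ if that function is everywhere positive, and $\theta_k=1$ if it is everywhere negative. Then $\theta_k$ is continuous and nonincreasing in $x_{k+1}$. For $k=m$ the last argument is absent.

We claim that, for $1\le k\le m$,
$$\oint\alpha(x_k,x_{k+1})\,dx_k\ge0\quad\text{for all continuous }\alpha\text{ nonincreasing in }x_{k+1}. \tag{$5_k$}$$
For $k=m$ the integral is zero.

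Assume $(5_k)$, and let $\beta(x_{k-1},x_k)$ be continuous and nondecreasing in $x_{k-1}$. By (4), we have $x_{k-1}\ge\theta_k$ where $x_k$ increases, and $x_{k-1}\le\theta_k$ where $x_k$ decreases. Hence
$$\oint\beta(x_{k-1},x_k)\,dx_k\ \ge\ \oint\beta\bigl(\theta_k(x_k,x_{k+1}),x_k\bigr)\,dx_k\ \ge0.$$

Given a smooth $\alpha(x_{k-1},x_k)$ nonincreasing in $x_k$, choose $g$ with $\partial_1g=\alpha$. Then $\beta=-\partial_2g$ is nondecreasing in $x_{k-1}$. Since $\oint dg=0$,
$$\oint\alpha\,dx_{k-1}=\oint\beta\,dx_k\ge0.$$
Mollification extends this to continuous $\alpha$. This proves $(5_{k-1})$, and the claim follows.

Apply $(5_1)$ to $\alpha=\max(\theta_1-u^*,0)$. Wherever $\alpha>0$ on the curve, we have $u<\theta_1$, so $x_1$ strictly decreases. Therefore $\alpha$ vanishes along the whole curve. In other words,
$$f_1(u^*,x_1,x_2)\ge0\quad\text{along }\tilde x.$$

This holds for every arm. Put $d=u^*-u\ge0$. Near $t^*$, each neighbour $j$ of the hub therefore satisfies $\dot x_j\ge-Ld$ for some constant $L$. Differentiating the hub equation gives $\ddot u=a(t)\dot u+\sum_jc_j(t)\dot x_j$ with $c_j>0$. Thus, for some $L'\ge0$,
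$$\ddot d-a(t)\dot d-L'd\le0,\qquad d\ge0,\qquad d(t^*)=0.$$
By the strong maximum principle, $u$ is constant near $t^*$. By observability, $x$ is constant, a contradiction. ∎

Generic fields on a spider therefore have no periodic orbit. Since hyperbolic periodic orbits persist, no Morse–Smale field on a spider has one. This completes the proof of Theorem A(a). ∎

## 4. Proof of Theorem A(b)

We construct a third-order scalar equation in which a saddle separatrix falls into a hyperbolic attractor. This is a variant of the mechanism of Smale and Williams for robust instability. We then realize it in every network covered by (b), in the spirit of Poláčik's realization method.

### 4.1 Wild families

The *index* $\operatorname{ind}\sigma$ of a hyperbolic critical element is its number of unstable eigenvalues or multipliers. A *deficient connection* is an orbit from a hyperbolic equilibrium $e$ to a hyperbolic periodic orbit $\gamma$ with $\operatorname{ind}e\le\operatorname{ind}\gamma$.

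In $\mathbb R^m$ this says that $\dim W^u(e)+\dim W^s(\gamma)\le m$. Both tangent spaces contain the flow direction, so the connection is not transverse. Orbit equivalences preserve stable and unstable sets and their topological dimensions. Hence
$$\text{a field with a deficient connection is not orbit equivalent to a Kupka–Smale field.} \tag{6}$$

A smooth family $X_\mu$, $|\mu|\le1$, of fields on $\mathbb R^m$ is **wild** if there is a closed ball $K$ with the following property. Every $C^1$ family $Y_\mu$ sufficiently close to $X_\mu$ in $C^1(K\times[-1,1])$ satisfies:

* $Y_0$ has a compact invariant set of positive entropy in $K$;
* for some sequence $\mu_k\to0$, each $Y_{\mu_k}$ has a deficient connection with closure in $K$.

Wildness is preserved by $C^1$-small perturbations of the family, by linear changes of coordinates, and by positive rescalings of time.

### 4.2 A wild third-order equation

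**Lemma 7.** *Every orientation-preserving smooth diffeomorphism of $\mathbb R^2$ can be $C^1$-approximated on any compact set by transition maps of systems*
$$\xi'=\eta,\qquad\eta'=\Phi(y,\xi,\eta) \tag{7}$$
*over arbitrarily short intervals of the time variable $y$.*

*Proof.* We may allow $\Phi$ to be piecewise constant in $y$, since it can be smoothed afterwards. The class $\mathcal S$ of diffeomorphisms so approximable is closed under composition and under $C^1_{\rm loc}$ limits.

It contains the time-one map of every complete field $a(\xi,\eta)\partial_\eta$: use $\Phi=a/\delta$ for time $\delta$ and let $\delta\to0$.

It contains the shear $S(\xi,\eta)=(\xi+\eta,\eta)$: multiply $\eta$ by $1/\delta$, use $\Phi=0$ for time $\delta$, and multiply $\eta$ by $\delta$.

With $V(\xi,\eta)=(\xi,\eta-\xi)$, it therefore contains the quarter-turn $VSV$ and its powers. By conjugation it contains the flows of complete fields $a(\xi,\eta)\partial_\xi$. By the Lie–Trotter formula, it contains the time-one maps of all compactly supported time-dependent fields. On any closed disc, an orientation-preserving diffeomorphism agrees with such a map. ∎

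**Proposition 8.** *There is a smooth family $F_\mu:\mathbb R^3\to\mathbb R$, with uniformly bounded first derivatives, such that $\dddot y=F_\mu(y,\dot y,\ddot y)$ is wild.*

*Proof.* Write $(y,v,w)=(y,\dot y,\ddot y)$. We modify $F=-v$ on a compact set.

**Step 1: an attractor.** Plykin (1974) constructed a smooth diffeomorphism $H$ of $S^2$ whose nonwandering set consists of finitely many sources and a one-dimensional hyperbolic attractor. The attractor has positive entropy and dense periodic points.

Pass to an iterate, so that $H$ preserves orientation and fixes a source, and put that source at infinity. In suitable coordinates the closed unit disc $D$ satisfies $H(D)\subset\operatorname{int}D$, and $c=(0,-1)$ lies in the basin of the attractor. Choose a slightly larger disc $D'$ with $H(D')\subset\operatorname{int}D$.

Apply Lemma 7, followed by free motion $\Phi=0$ up to time $1$. We obtain a smooth $\Phi$, compactly supported in $(0,1)\times\mathbb R^2$, whose transition map on $D'$ is $S\circ P$ with $P$ as $C^1$-close to $H$ as we wish. Thus $P(D')\subset\operatorname{int}D$, and $P$ has a Plykin attractor $\Lambda$ whose basin contains $c$.

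On $\{v>0\}$, use $y$ as time and put
$$\xi=\tfrac12(v^2+y^2)-R,\qquad\eta=w+y,$$
where $R$ is a large constant. Then $d\xi/dy=\eta$ and $d\eta/dy=(F+v)/v$. Define $F=-v+v\Phi$ in the slab $\{0<y<1,\ v>0\}$. For large $R$, this is a smooth compactly supported modification, and it realizes (7) along all trajectories starting in $D'$.

The unmodified solutions are sinusoids plus constants, so their return map is the identity. Their transition across the slab is $S$. Hence the outer transition from $y=1$ back to $y=0$ is $S^{-1}$. The modified return map on $D'\subset\{y=0,\ v>0\}$ is therefore $P$.

The quantity $w+y$ is conserved on the outer arcs. Since $P(D')\subset\operatorname{int}D$, these arcs fill a compact set
$$\mathcal T\subset\{w+y>-1\}.$$

**Step 2: a separatrix.** Choose $y_*\ll-1$ and a smooth function $Q$ on $[y_*,0]$, positive except at $y_*$, such that
$$Q=\tfrac12(y-y_*)^2\ \text{near }y_*,\qquad Q=R-y-\tfrac12y^2\ \text{on }[-1,0],\qquad Q'\le-1-y.$$
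To do this, choose $Q'\ge0$ on $[y_*,-1]$ with the required behaviour at the ends and with integral $R+\frac12$.

The smooth arc $v=\sqrt{2Q(y)}$, $w=Q'(y)$ joins $e=(y_*,0,0)$ to the point $c$ of the section. It lies in $\{w+y\le-1\}$, so it misses $\mathcal T$. It is an orbit provided that $F=vQ''(y)$ on it. This already holds for $y\ge-1$.

Modify $F$ in a thin neighbourhood of the rest of the arc so that the identity holds throughout. Near $e$, take $F=(y-y_*)+v-w$, which is compatible with it. The eigenvalues at $e$ are $1,-1,-1$. Thus $\operatorname{ind}e=1$, and an unstable separatrix of $e$ reaches $c$.

Finally, near the arc and away from $\mathcal T$, add $\mu v\,b(y)$ to $F$, where $b$ is small and supported in $(-\frac12,0)$. This leaves $P$ unchanged and moves the arrival point to
$$c+\mu\zeta,\qquad\zeta=\Bigl(-\int yb\,dy,\ \int b\,dy\Bigr).$$
The vector $\zeta$ can have any direction.

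**Step 3: wildness.** Near $\Lambda$, choose a narrow unstable cone field that is strictly invariant and uniformly expanded in an adapted norm. Each point of $\Lambda$ is the centre of a small box, with affine coordinates $(a_1,a_2)\in[-1,1]^2$, such that:

* the cones in the box lie in $\{|da_2|\le\frac12|da_1|\}$;
* the box is crossed by a stable arc $a_1=g(a_2)$ of a periodic point of $\Lambda$, with $|g|<\frac12$.

This follows from density of periodic points and continuity of local stable manifolds.

Finitely many central boxes $(-\frac14,\frac14)^2$ cover $\Lambda$. Choose a compact trapping neighbourhood $O$ of $\Lambda$ inside their union, and $k_0$ with $P^{k_0}(c)\in\operatorname{int}O$. Choose $\zeta\neq0$ so that $DP^{k_0}(c)\zeta$ lies in the interior of the cone.

Now take any sufficiently $C^1$-close family of fields. It has return maps $P_\mu$ and separatrix arrival points $c(\mu)$ that are $C^1$-close, jointly in $\mu$, to $P$ and $c+\mu\zeta$. Positive entropy follows from persistence of $\Lambda$.

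Put $z_k(\mu)=P_\mu^k(c(\mu))$. Then
$$z_{k+1}'=DP_\mu(z_k)\,z_k'+\partial_\mu P_\mu(z_k).$$
For small $|\mu|$, the vector $z_{k_0}'$ lies in the cone and is bounded away from zero. The last term is uniformly as small as we wish. By induction, for $k\ge k_0$ the points $z_k$ stay in $O$, while the vectors $z_k'$ stay in the cones and grow exponentially.

So for every small $\delta>0$, the curve $z_k([-\delta,\delta])$ becomes arbitrarily long. Its midpoint by arclength lies in a central box. By the slope bound, the curve then crosses the corresponding full box between the sides $a_1=-1$ and $a_1=1$.

The stable arc in that box continues as $a_1=g_\mu(a_2)$, continuously in $\mu$, with $|g_\mu|<1$. Apply the intermediate value theorem to
$$\mu\longmapsto a_1(z_k(\mu))-g_\mu\bigl(a_2(z_k(\mu))\bigr).$$
It gives $|\mu|\le\delta$ for which the separatrix tends to a periodic orbit of index $1$. This is a deficient connection. ∎

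### 4.3 Realization in networks

Call a signed network *wild* if it carries a wild family of admissible fields satisfying the sign conditions on all of $\mathbb R^n$. A *core* is one of the following networks on three nodes:

* a **chain** $1\leftrightarrow2\leftrightarrow3$ in which at least one loop is negative;
* a **triangle** $3\to2\to1\to3$ with the extra arrow $2\to3$, in which the loop $2\leftrightarrow3$ is negative.

**Lemma 9.** *Every core is wild.*

*Proof.* After changing signs of coordinates, only the signs of the two loops matter. Write $\partial=d/dt$.

For a chain, take $a\ne b$ and put
$$x_1=(\partial-b)y,\qquad x_2=(\partial-a)(\partial-b)y,\qquad x_3=(\partial-a)y.$$
Then $\dot x_1=ax_1+x_2$, $\ \dot x_3=bx_3+x_2$, and
$$\dot x_2=-(a+b)x_2-\frac{a^3}{a-b}x_1+\frac{b^3}{a-b}x_3+\dddot y.$$
The choices $(a,b)=(1,-1)$ and $(2,1)$ give the loop signs $(-,-)$ and $(-,+)$.

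For a triangle, take $a=\pm1$ and put
$$x_1=y,\qquad x_2=(\partial-a)y,\qquad x_3=(\partial-a)^2y.$$
Then $\dot x_1=ax_1+x_2$, $\ \dot x_2=ax_2+x_3$, and
$$\dot x_3=-2ax_3-3x_2-ax_1+\dddot y.$$
The short loop is negative, and the long loop has either sign.

In each case, $x$ is an invertible linear function of $(y,\dot y,\ddot y)$. The node whose equation contains $\dddot y$ may depend on all three coordinates. Substitute
$$\dddot y=\epsilon^3F_\mu(y,\dot y/\epsilon,\ddot y/\epsilon^2).$$
This is the equation of Proposition 8 with time rescaled. The substituted term has gradient $O(\epsilon)$, so the signs are preserved for small $\epsilon>0$. ∎

**Lemma 10.** *A wild signed network remains wild after any of these operations:*

1. *adding an arrow of either sign;*
2. *adding an isolated node;*
3. *replacing an arrow $j\to i$ by a path $j\to k\to i$ through a new node, with arbitrary signs on both new arrows.*

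*Proof.* For (1), add a small linear term.

For the other two operations, consider a smooth family
$$\dot x=X_\mu(x,z),\qquad\dot z=\lambda z+Y_\mu(x,z),\qquad z\in\mathbb R, \tag{8}$$
with $X_\mu(\cdot,0)$ wild. We claim that (8) is wild for large $|\lambda|$, of either sign.

Take a $C^1$-small perturbation of $X,Y$, and cut it off outside a large ball. The slow invariant manifold theorem (Fenichel) gives an invariant graph $z=\varphi(x,\mu)$ with $\|\varphi\|_{C^1}=O(1/|\lambda|)$, uniformly over such perturbations. The reduced family is $C^1$-close to $X_\mu(\cdot,0)$. It therefore has positive entropy and the required deficient connections.

The normal growth rate is $\lambda+O(1)$. So hyperbolic critical elements of the reduced family remain hyperbolic in the full system, and all their indices increase by the same number, $0$ or $1$. Deficient connections remain deficient. This proves the claim.

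For (2), use $\dot z=\lambda z$.

For (3), replace $x_j$ by $\kappa x_k$ in $f_i$, where $\kappa=\pm1$, and put $\dot x_k=\ell(x_j-\kappa x_k)$. The choices of $\kappa$ and of the sign of $\ell$ give all four pairs of signs. With $z=\kappa x_k-x_j$, the system has the form (8) with $\lambda=-\kappa\ell$. Take $|\ell|$ large. ∎

**Lemma 11.** *Every network in Theorem A(b) is obtained from a core by the operations of Lemma 10.*

*Proof.* It suffices to find a subnetwork that is a subdivision of a core. If an arrow is properly subdivided, its sign in the core may be chosen freely.

Suppose first that all loops have length two. By strong connectivity, the reversal of every arrow is present. Since $\Gamma$ is not a cooperative tree, some loop is negative. Since $n\ge3$, it meets another loop. Together they form a chain core.

Otherwise let $Z$ be a loop of length at least three.

*Case 1: $Z$ misses a node.* By strong connectivity, there is a directed path from some $p\in Z$ to some $q\in Z$ whose interior nodes are distinct, lie outside $Z$, and number at least one.

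If $p=q$, this path and $Z$ form a subdivided chain. If $p\ne q$, they form a subdivided triangle, with node $2$ at $p$, node $3$ at $q$, and node $1$ on the new path. In both cases $Z$ corresponds to a loop of length two in the core. It contains a properly subdivided arrow, so that loop can be chosen negative.

*Case 2: $Z$ contains every node.* Since $\Gamma$ is not a monotone ring, there is an arrow $p\to q$ outside $Z$ that is not a same-sign reversal of an arrow of $Z$.

The arc of $Z$ from $p$ to $q$ has an interior node. We again get a subdivided triangle. Its short loop corresponds to $p\to q$ followed by the arc of $Z$ from $q$ to $p$. If this arc is a single arrow, the loop is negative. Otherwise its sign in the core can be chosen negative. ∎

### 4.4 Conclusion

By Lemmas 9–11, $\Gamma$ carries a wild family $f_\mu$, with associated ball $K\subset(-R,R)^n$ for some $R$.

Choose a smooth function $\vartheta$ vanishing on $[-R,R]$, with $s\vartheta(s)>0$ for $|s|>R$. Subtract $L\vartheta(x_i)$ from the $i$-th component of $f_\mu$, for every $i$. This changes neither the signs of the arrows nor the dynamics in $K$. For large $L$, the fields point inward on the sphere of radius $2R\sqrt n$. After rescaling, $f_\mu\in\mathcal D^\infty(\Gamma)$ and $K\subset\operatorname{int}\mathbb B$.

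Let $g\in\mathcal D^r(\Gamma)$ be sufficiently $C^1$-close to $f_0$ on $\mathbb B$. Apply wildness to the admissible family
$$g+f_\mu-f_0 .$$
It shows that $g$ has positive entropy, and that $g$ is a limit in $\mathcal D^r(\Gamma)$ of fields with deficient connections. By Theorem B, $g$ is also a limit of Kupka–Smale fields. By (6), $g$ is not structurally stable. This proves Theorem A(b). ∎

The Corollary follows from parts (a) and (b), since its hypothesis excludes cooperative trees.
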